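\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FG}{\mathcal{FG}}
\newcommand{\Safe}{\mathcal{SP}}
\newcommand{\AC}{\Gamma\!\mathcal{A}}
\newcommand{\GA}{\Gamma\!A}
\newcommand{\args}{\mathit{args}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\lo}{\mathit{lo}}

\title{A Simple Termination Proof for $\Gamma$-Acyclic and Safe\\
Logic Programs with Function Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A logic program with function symbols may derive ever deeper terms, so that its
bottom-up evaluation never stops. Calautti, Greco, Spezzano and Trubitsyna gave
two decidable conditions meant to exclude this, \emph{$\Gamma$-acyclicity} and
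\emph{safety}. Their main theorem places the safe programs strictly between the
$\Gamma$-acyclic and the finitely ground ones.

We give a short, self-contained proof. For $\Gamma$-acyclicity, we follow one
occurrence of one deep subterm backwards through a finite derivation. For safety,
we make a single induction inside a lowest infinite component of the program.
Read literally, the published definition of safety accepts a non-terminating
two-rule program, because one of its clauses treats a ground term such as
$\mathtt{f(a)}$ as if it could grow. We prove the theorem with this clause
repaired and no other restriction.
\end{abstract}

\section{Introduction}

Function symbols let logic programs handle lists, trees and numbers, but they make
termination of bottom-up evaluation undecidable. The programs that can be
instantiated bottom-up in finite time are formalized by the class $\FG$ of
\emph{finitely ground} programs \cite{CCIL08}. Its decidable subclasses include the
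\emph{$\omega$-restricted} \cite{Syr01}, \emph{$\lambda$-restricted} \cite{GST07},
\emph{finite domain} \cite{CCIL08} and \emph{argument-restricted} \cite{LL09}
programs.

Calautti, Greco, Spezzano and Trubitsyna \cite{CGST}, revising the definitions of
\cite{GST12}, added the class $\AC$ of \emph{$\Gamma$-acyclic} programs and the
class $\Safe$ of \emph{safe} programs. Their main result \cite[Theorem~3]{CGST} is
\[
\AC \subsetneq \Safe \subsetneq \FG .
\]
It builds on their Theorem~1, by which every $\Gamma$-acyclic argument is
\emph{limited}, that is, takes finitely many values. Further criteria include the
\emph{mapping-restricted} \cite{CGT13}, \emph{bounded} \cite{GMT13},
\emph{rule-bounded} \cite{CGMT16} and \emph{polynomially bounded} \cite{AZZ17}
programs. To obtain the theorem from such a criterion, one needs both its
correctness proof and an inclusion of classes. The only direct proof we know is the
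original one.

That proof has three steps. It associates with an unlimited argument a path whose
reduced label is infinite, and asserts that such a path contains a cycle of the
forbidden kind. It then argues that the \emph{safety function} $\Psi$ sends sets of
limited arguments to sets of limited arguments. Lastly, it shows that the iterates
of $\Psi$ form an increasing chain. We need neither infinite paths, nor the
extraction of a cycle from a long label, nor the increasing chain. The second step
is false in general (Example~\ref{ex:swap}), and we do without it too. One
correction, however, concerns the statement itself.

\begin{example}\label{ex:ground}
The program $P_{\ref{ex:ground}}$ below has an infinite minimum model:
\[
\begin{array}{l}
r_0:\ \mathtt{p(a,a)}.\\
r_1:\ \mathtt{p(f(a),g(X,Y)) \leftarrow p(X,Y)}.
\end{array}
\]
It is nevertheless safe according to the letter of \cite{CGST}. Both head terms of
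$r_1$ are complex, so they are presumed to grow together, and the bound on the first
argument is transferred to the second. \hfill$\Box$
\end{example}

The literal statement therefore cannot be proved. We forbid this transfer when the
head of the rule has a ground complex term (Definition~\ref{def:limited},
clause~2(d)). On programs with no such term in the head of a strongly linear rule,
our notion of safety is exactly the published one. Theorem~1 of \cite{CGST} needs no
correction.

\paragraph{Contribution.}
\begin{itemize}
\item We prove that $\Gamma$-acyclic arguments are limited by tracing a single
subterm. The trace shows that each unlimited argument is reached from an unlimited
argument by a path whose label reduces to one function symbol.
\item We prove that safe programs are finitely ground by one induction on the
iterates of $\Psi$. Strongly linear rules are handled by a numerical invariant, the
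difference in depth between the deepest and the shallowest term of an atom.
\end{itemize}
The criteria come from \cite{CGST}, as do the reading of edge labels as stack
operations, the intuition that head terms grow together, and the two programs that
separate the classes. Strings of function symbols also describe values in
\cite{CGT13}. Following a value back along a graph of argument positions is familiar
from weak acyclicity of the chase \cite{FKMP05}, and arguing one component at a time
is standard \cite{CCIL08,CGMT16}. No result of \cite{CGST} is used in our proofs.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:ar} treats restricted
arguments. Sections~\ref{sec:acyclic} and~\ref{sec:safe} contain the proofs for
$\Gamma$-acyclicity and for safety.

\section{Logic programs with function symbols}\label{sec:prelim}

\paragraph{Syntax.}
Constants and variables are \emph{simple} terms, and all other terms are
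\emph{complex}. We write $d(t)$ for the depth of $t$, which is $0$ if $t$ is simple,
and $d(X,t)$ for the greatest depth at which the variable $X$ occurs in $t$. The
\emph{terms of} an atom $p(t_1,\dots,t_n)$ are $t_1,\dots,t_n$, and $t_i$ stands at
the \emph{argument} $p[i]$.

We work in the setting in which the theorems of \cite{CGST} are stated. A
\emph{program} $\PP$ is a finite set of rules $H\leftarrow B_1,\dots,B_k$, where
$k\ge0$ and $H,B_1,\dots,B_k$ are atoms. Database facts are counted among the rules.
Every variable of a rule occurs in its body. Programs are \emph{flat}: the non-ground
terms of their atoms have depth at most one, and a head term and a body term that
share a variable are not both complex. We denote by $\args(\PP)$ the set of arguments
of $\PP$, and by $d_0\ge0$ a bound on the depth of all terms in $\PP$.

A head predicate \emph{depends on} the predicates in the body of its rule, and
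dependence is closed under transitivity. A body atom is \emph{recursive} if its
predicate and the head predicate depend on each other. A rule is \emph{recursive} if
it has such an atom. A rule with head predicate $q$ is \emph{strongly linear} if it is
the only recursive rule for $q$ and has exactly one recursive body atom, whose
predicate is $q$.

\paragraph{Semantics.}
Let $M_0=\emptyset$, and let $M_{k+1}$ consist of the heads of the ground instances of
rules whose bodies lie in $M_k$. The minimum model of $\PP$ is $M=\bigcup_k M_k$. The
\emph{stage} of an atom of $M$ is the least $k$ for which it lies in $M_k$. A
\emph{firing} of a rule is a ground instance whose body lies in $M$. Thus each atom
of $M$ is the head of a firing whose body atoms have lower stages.

The \emph{values} of an argument are the terms standing at it in atoms of $M$. An
argument is \emph{limited} if it has finitely many values. As $\PP$ has finitely many
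symbols, this holds iff its values have bounded depth.

A program is \emph{finitely ground} if its intelligent instantiation is finite for
every component ordering \cite{CCIL08}. For our programs this just means that $M$ is
finite. Indeed, the instantiation repeatedly adds ground instances whose body atoms
are heads of rules already produced, omitting some redundant rules and body atoms. So
it consists of firings, possibly with shortened bodies, and is finite if $M$ is.
Conversely, it has the same stable models as $\PP$ \cite{CCIL08}, so each atom of $M$
is the head of one of its rules.

\paragraph{Directed graphs.}
Paths are non-empty and may repeat nodes and edges. A \emph{cycle} is a path that
ends where it starts. A node \emph{depends on} a cycle if it can be reached from a
node of that cycle.

\begin{lemma}\label{lem:back}
Let $U$ be a set of nodes of a finite graph. Suppose that for each $a\in U$ a path
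from some node of $U$ to $a$ has been chosen. Then each node of $U$ depends on a cycle
that is a concatenation of chosen paths.
\end{lemma}
\begin{proof}
Walk backwards along the chosen paths until a starting node repeats.
\end{proof}

\section{Argument ranking}\label{sec:ar}

The ranks of \cite{LL09} are computed in \cite{CGST} by setting $\phi_0(a)=0$ for
each argument $a$, and
\[
\phi_{k+1}(a)=\max\Bigl(0,\ \max_{r,X}\ \min_{u,b}\
\bigl(\phi_k(b)+d(X,v)-d(X,u)\bigr)\Bigr).
\]
Here $r$ ranges over the rules whose head has a term $v$ at $a$, and $X$ over the
variables of $v$. The minimum is over the body terms $u$ of $r$ that contain $X$, with
$b$ the argument at which $u$ stands. The argument $a$ is \emph{restricted} if the
non-decreasing sequence $\phi_k(a)$ is bounded. The next fact goes back to
\cite{LL09}.

\begin{lemma}\label{lem:ar}
Restricted arguments are limited.
\end{lemma}
\begin{proof}
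We show by induction on $k$ that a term standing at $a$ in $M_k$ has depth at most
$d_0+\phi_k(a)$. This is vacuous for $k=0$. Let $r\theta$ be a ground instance with
body in $M_k$ and head term $v\theta$ at $a$. For each variable $X$ of $v$, take $u,b$
attaining the minimum above. Then
$d(X,u)+d(X\theta)\le d(u\theta)\le d_0+\phi_k(b)$, so
$d(X,v)+d(X\theta)\le d_0+\phi_{k+1}(a)$. Together with $d(v)\le d_0$, this gives
$d(v\theta)\le d_0+\phi_{k+1}(a)$.
\end{proof}

\section{$\Gamma$-acyclic programs}\label{sec:acyclic}

\begin{definition}[Propagation graph]
The nodes of $\Delta(\PP)$ are the arguments of $\PP$. Suppose that in some rule a
body term $u$ at $b$ and a head term $v$ at $a$ share a variable $X$, and that $a$ is
not restricted. Then $\Delta(\PP)$ has an edge from $b$ to $a$. Its label is the empty
string $\epsilon$ if $u=v=X$, the letter $f$ if $v=f(\dots,X,\dots)$, and the letter
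$\overline f$ if $u=f(\dots,X,\dots)$. The label of a path is the concatenation of the
labels of its edges. \hfill$\Box$
\end{definition}

\begin{definition}[$\Gamma$-acyclicity]
Let $\LL$ be the language generated from $S$ by the productions
\[
S\to S_1 f S_2,\qquad
S_1\to f S_1\overline f S_1\mid\epsilon,\qquad
S_2\to S_1S_2\mid fS_2\mid\epsilon,
\]
where $f$ ranges over the function symbols of $\PP$. The set $\GA(\PP)$ consists of
the arguments that depend on no cycle of $\Delta(\PP)$ with label in $\LL$. The
program is \emph{$\Gamma$-acyclic} if $\GA(\PP)=\args(\PP)$. \hfill$\Box$
\end{definition}

A string \emph{reduces} to any string obtained from it by repeatedly deleting factors
$f\overline f$. The productions for $S_1$ are the usual grammar of well-bracketed
strings, which are those that reduce to $\epsilon$. Hence $\LL$ consists of the
strings $w_0f_1w_1\cdots f_kw_k$ with $k\ge1$ and all $w_i$ well bracketed. In
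particular, $\LL$ is closed under concatenation and contains every string that reduces
to a single function symbol.

\begin{theorem}\label{thm:acyclic}
Every argument in $\GA(\PP)$ is limited. Hence $\Gamma$-acyclic programs are finitely
ground.
\end{theorem}
\begin{proof}
Let $U$ be the set of unlimited arguments. It suffices to find, for each $a\in U$, a
path of $\Delta(\PP)$ from $U$ to $a$ whose label reduces to a single function symbol.
Lemma~\ref{lem:back} then shows that each $a\in U$ depends on a cycle with label in
$\LL$.

Let $c\ge d_0$ bound the depth of all values of limited arguments. Since $a$ is
unlimited, some atom of $M$ has at $a$ a term $g(\dots,s,\dots)$ with $d(s)>c$. Mark
this occurrence of $s$. The \emph{context} of the mark is the string of function
symbols enclosing it, innermost first. Initially it is $g$.

While the context is non-empty, move the mark as follows. The marked atom is the head
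of a firing $r\theta$ whose body atoms have lower stages, and the mark lies properly
inside $v\theta$ for a head term $v$ of $r$. Since $d(s)>d_0$ and $r$ is flat, the
marked occurrence lies within $X\theta$ for a variable $X$ of $v$. Choose an occurrence
of $X$ in a body term $u$, and move the mark to the same place in that copy of
$X\theta$. If $x$ is the context of the mark within $X\theta$, the possibilities are:
\[
\begin{array}{cc|ccc}
u & v & \text{context in the body} & \text{label} & \text{context in the head}\\ \hline
X & X & x & \epsilon & x\\
X & f(\dots,X,\dots) & x & f & xf\\
f(\dots,X,\dots) & X & xf & \overline f & x
\end{array}
\]
In each row, the context in the body followed by the label reduces to the context in
the head.

Each move lowers the stage, so the context eventually becomes empty. Every argument
visited has a value containing $s$. It therefore belongs to $U$, and is not restricted
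by Lemma~\ref{lem:ar}. So the moves, read in reverse, form a path of $\Delta(\PP)$ from
$U$ to $a$. Along this path the context goes from $\epsilon$ to $g$, so its label
reduces to $g$.
\end{proof}

\section{Safe programs}\label{sec:safe}

\begin{definition}[Activation graph]
The nodes of $\Sigma(\PP)$ are the rules of $\PP$. There is an edge from $r'$ to $r$ if
the head of $r'$ unifies with a body atom of $r$, after their variables are renamed
apart. \hfill$\Box$
\end{definition}

\begin{definition}[Limited terms]\label{def:limited}
Let $r$ have head $q(t_1,\dots,t_m)$ and let $A\subseteq\args(\PP)$. The term $t_i$ is
\emph{limited in $r$ with respect to $A$} if
\begin{enumerate}
\item each variable of $t_i$ occurs in a body term that stands at an argument in $A$; or
\item $r$ is strongly linear, and
\begin{enumerate}
\item in each of the head and the recursive body atom, the terms are all simple or
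all complex,
\item these two atoms have the same variables,
\item some argument $q[j]$ belongs to $A$, and
\item none of $t_1,\dots,t_m$ is both ground and complex. \hfill$\Box$
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{definition}[Safety]
An argument $q[i]$ belongs to $\Psi(A)$ if, for every rule $r$ with head
$q(t_1,\dots,t_m)$, either $r$ depends on no cycle of $\Sigma(\PP)$ or $t_i$ is limited
in $r$ with respect to $A$. The program is \emph{safe} if
$\Psi^n(\GA(\PP))=\args(\PP)$ for some $n\ge0$. \hfill$\Box$
\end{definition}

Condition~1 gives $\Psi(\args(\PP))=\args(\PP)$, so this agrees with the formulation
$\Psi^\infty(\GA(\PP))=\args(\PP)$ of \cite{CGST}. Clause~2(d) is our only addition.
Without it $P_{\ref{ex:ground}}$ would be safe: $\mathtt{p[1]}$ has no incoming edge
and so lies in $\GA(P_{\ref{ex:ground}})$, the terms of $r_0$ satisfy condition~1, and
$r_1$ satisfies 2(a)--(c).

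With or without 2(d), the set $\Psi(A)$ may contain an unlimited argument although all
arguments in $A$ are limited, contrary to \cite[Proposition~3]{CGST}.

\begin{example}\label{ex:swap}
Let $P_{\ref{ex:swap}}$ be the program
\[
\begin{array}{ll}
\mathtt{n(a)}. & \mathtt{p(a,a,Z)\leftarrow n(Z)}.\\
\mathtt{n(f(X))\leftarrow n(X)}.\qquad & \mathtt{p(X,Y,Z)\leftarrow p(X,Z,Y)}.
\end{array}
\]
Here $\GA(P_{\ref{ex:swap}})=\{\mathtt{p[1]}\}$. The two rules for $\mathtt p$ put
$\mathtt{p[2]}$ in $\Psi(\{\mathtt{p[1]}\})$, by conditions 1 and 2 respectively. Yet
$\mathtt{p[2]}$ takes all the values $\mathtt{a},\mathtt{f(a)},\mathtt{f(f(a))},\dots$
\hfill$\Box$
\end{example}

The cause is a non-recursive rule with infinitely many firings. We shall therefore
apply the next two lemmas in a part of the program that has no such rule.

\begin{lemma}\label{lem:act}
A rule with infinitely many firings depends on a cycle of $\Sigma(\PP)$.
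\end{lemma}
\begin{proof}
Let $U$ be the set of such rules, and let $r\in U$. Some body atom of $r$ has
infinitely many instances in $M$. Infinitely many of these are heads of firings of one
rule $r'$. Then $r'\in U$ and $\Sigma(\PP)$ has an edge from $r'$ to $r$, so
Lemma~\ref{lem:back} applies.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $r$ be a strongly linear rule for $q$ that satisfies 2(a), 2(b) and 2(d). If the
other rules for $q$ have finitely many firings and one argument of $q$ is limited, then
all arguments of $q$ are limited.
\end{lemma}
\begin{proof}
For a ground $q$-atom $H$, let $\hi(H)$ and $\lo(H)$ be the greatest and the least
depth of its terms. Let $e\ge d_0$ bound $\hi$ on the heads of the firings of the other
rules for $q$. Consider a firing of $r$ with head $H$ and recursive body atom $B$.

If each head term of $r$ is a variable or is ground, then 2(b) gives
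$\hi(H)\le\max(\hi(B),d_0)$. By induction on the stage, $\hi\le e$ on all $q$-atoms
of~$M$.

Otherwise, by 2(a) and 2(d), each head term of $r$ is complex and contains a variable,
and so has depth one. By 2(b) and flatness, each head variable is itself a term of the
recursive body atom. Hence
\[
\hi(H)\le\hi(B)+1 \qquad\text{and}\qquad \lo(H)\ge\lo(B)+1 .
\]
By induction on the stage, $\hi-\lo\le e$ on all $q$-atoms of $M$. The limited argument
bounds $\lo$, and therefore $\hi$.
\end{proof}

\begin{theorem}\label{thm:safe}
$\AC\subsetneq\Safe\subsetneq\FG$.
\end{theorem}
\begin{proof}
($\Safe\subseteq\FG$). Suppose that $M$ is infinite. Call a predicate \emph{infinite}
if it has infinitely many atoms in $M$, and let $C(p)$ consist of $p$ and the predicates
on which $p$ depends. Choose an infinite $p$ for which $C=C(p)$ is smallest.

A non-recursive rule for a predicate $q\in C$ has finitely many firings. Otherwise its
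body would contain an infinite predicate $p'$. Since $C(p')\subseteq C$, minimality
would give $C(p')=C\ni q$, and the rule would be recursive.

Put $A_n=\Psi^n(\GA(\PP))$. We show by induction on $n$ that every $q[i]\in A_n$ with
$q\in C$ is limited. For $n=0$ this is Theorem~\ref{thm:acyclic}. Let
$q[i]\in\Psi(A_n)$ with $q\in C$. Each rule $r$ with head $q(t_1,\dots,t_m)$
contributes finitely many values to $q[i]$, for one of three reasons.
\begin{itemize}
\item If $r$ depends on no cycle of $\Sigma(\PP)$, Lemma~\ref{lem:act} applies.
\item If condition~1 holds, each variable of $t_i$ occurs in the body at an argument in
$A_n$. Its predicate is in $C$, so that argument is limited, and the variable takes
finitely many values in firings of $r$.
\item If condition~2 holds, some $q[j]$ is in $A_n$ and hence is limited. The other
rules for $q$ are non-recursive, so they have finitely many firings, and
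Lemma~\ref{lem:linear} applies.
\end{itemize}
This completes the induction. The infinite predicate $p$ has an unlimited argument,
which therefore lies in no $A_n$. Thus $\PP$ is not safe.

\smallskip\noindent
($\AC\subsetneq\Safe$). The inclusion is the case $n=0$ of the definition of safety.
For strictness, following \cite[Example~8]{CGST}, take
\[
\mathtt{p(a,a)}.\qquad \mathtt{p(f(X),g(X))\leftarrow p(X,X)}.
\]
The activation graph has no cycle, so the program is safe. On both arguments
$\phi_k=k$, so neither is restricted, and the propagation graph has a loop with label
$\mathtt f\in\LL$.

\smallskip\noindent
($\Safe\ne\FG$). Following \cite[Example~16]{CGST}, take
\[
\mathtt{p(a,a)}.\qquad \mathtt{q(f(X),g(X))\leftarrow p(X,X)}.\qquad
\mathtt{p(X,Y)\leftarrow q(X,Y)}.
\]
The minimum model has three atoms. On all four arguments $\phi_{2k}=k$, so none is
restricted, and each lies on a cycle with label $\mathtt f$ or $\mathtt g$. Thus
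$\GA(\PP)=\emptyset$. The last two rules form a cycle of $\Sigma(\PP)$ and each of their
head terms contains a variable, so $\Psi(\emptyset)=\emptyset$. The program is not safe.
\end{proof}

Another natural repair of the definition is to omit 2(d) and count ground terms as
simple in 2(a). The two cases in the proof of Lemma~\ref{lem:linear} remain exhaustive
under that reading, so Theorem~\ref{thm:safe} holds for it with the same proof.

\section{Conclusion}

The two graph conditions are correct for the same reason: an unlimited argument is fed
by an unlimited argument, a rule that fires infinitely often is fed by such a rule, and
in a finite graph this forces a cycle. Together with one depth invariant for strongly
linear rules, this gives $\AC\subsetneq\Safe\subsetneq\FG$. The proof also shows two
points that an implementation must respect. Ground terms must not be counted as growing
terms, and the safety function certifies whole programs, while an individual argument
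that it accepts in an unsafe program may be unlimited.

\end{document}
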